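\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}

\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Lame}{\mathcal{L}_{\lambda,\mu}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short uniqueness proof for an inverse source problem in elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider elastic waves generated by a compactly supported source $f(x)g(t)$ with $g$ known. Bao, Hu, Kian and Yin proved that the displacement on a surrounding sphere over a finite time interval determines $f$, and that its compressional and shear parts determine the corresponding parts of $f$. We obtain both assertions, with the same observation times, from one energy identity and one comparison of supports on the real line. The proof uses no Green's tensor, Huygens' principle, radiation condition or unique continuation theorem, and it works in every dimension $n\geq2$. Combined with Titchmarsh's convolution theorem, it also gives the shortest possible observation time.

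\vspace{.2in}\noindent{\bf Keywords:} Inverse source problems, Lam\'e system, uniqueness, energy identity, Helmholtz decomposition.
\end{abstract}

\section{Introduction}

Let $\R^3$ be filled with a homogeneous isotropic elastic medium of density $\rho>0$, whose Lam\'e constants satisfy $\mu>0$ and $3\lambda+2\mu>0$. If the medium is initially at rest and is driven by a body force $f(x)g(t)$, its displacement $U$ solves
\begin{equation}\label{lame}
\begin{cases}
\rho\,\partial_{tt}U=\Lame U+f(x)g(t),& x\in\R^3,\ t>0,\\
U(x,0)=\partial_tU(x,0)=0,& x\in\R^3,
\end{cases}
\end{equation}
where $\Lame U:=\mu\Delta U+(\lambda+\mu)\nabla\nabla\cdot U$. Write $B_r:=\{x:|x|<r\}$. We assume throughout that $f$ and $g$ are real-valued and that
\begin{equation}\label{hyp}
f\in L^2(\R^3)^3,\quad \supp f\subset B_{R_0},\qquad
g\in\mathcal C(\R),\quad \supp g\subset[0,T_0],\quad g\not\equiv0.
\end{equation}
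The inverse problem is to find $f$ from the wave field on a sphere $|x|=R>R_0$, given $\rho,\lambda,\mu$ and $g$.

Uniqueness from data on a finite time interval is the main theorem of Bao, Hu, Kian \& Yin \cite[Theorem 3.1]{BHKY}. Both of their proofs begin by deriving Huygens' principle from the elastodynamic Green's tensor, in order to extend the data to all times. The first continues with the Kupradze radiation condition, the exterior problem for the time-harmonic Navier equation and Betti's formula; see Hu, Li, Liu \& Zhao \cite{HLLZ} for the electromagnetic counterpart. The second removes $g$ by deconvolution and applies unique continuation for the wave equation. Hu \& Kian \cite{HK} used unique continuation to treat variable coefficients and cavities, assuming either $g(0)\neq0$ or data for all $t>0$. The shortest argument we know of is that of Hu, Kian \& Zhao \cite[Theorem 2.1 and Remark 2.2(iii)]{HKZ}, who combine an exterior energy estimate with the Laplace transform and exponential test functions. It concerns the scalar equation and needs data for all $t>0$, so Huygens' principle must be added to reach a finite time. Another route is time reversal, for which we refer to Brevis, Rodr\'iguez-Rozas, Ortega \& Pardo \cite{BROP} and Mar\'echal, Ortega, Ram\'irez-Ganga \& Ramos \cite{MORR}. It requires a deconvolution, a local decay theorem and a backward boundary value problem.

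In this paper we look at the wave only up to the terminal time, and we never have to show that it leaves $B_R$. The proof has two steps.
\begin{description}
\item[(i)] If the measured field vanishes on the sphere, then it vanishes outside the sphere. For the full field this is the usual energy argument, as in \cite{HK,HKZ}. We observe that the same computation applies to the compressional and shear parts separately, although their sources need not vanish outside $B_R$.
\item[(ii)] Along a line through the origin in Fourier space, the solution formula at the terminal time equates the Fourier transforms of two measures on $\R$. By (i), one of them is carried by $(-R,R)$. The other, which comes from the source, is carried by $(-\infty,-R)$. Hence both are zero.
\end{description}
Step (ii) is a Fourier form of the translation representation of Lax \& Phillips \cite[Chapter IV]{LP}. In thermoacoustic tomography, Radon projections of scalar waves were used to recover initial data by Do \& Kunyansky \cite{DK} and, together with the exterior problem, by Eller, Hoskins \& Kunyansky \cite{EHK}. The last paper is the closest to ours in method. Our contribution is to show that these two classical ideas suffice for the whole of \cite[Theorem 3.1]{BHKY}. The proof relies on no result from the works just cited.

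Section \ref{Pre} fixes the notation and carries out step (i). The uniqueness theorem is stated and proved in Section \ref{sec:spatial}. Section \ref{sec:time} is a complement in which we find the optimal terminal time.

\section{Preliminaries}\label{Pre}

In any number of variables we write $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$. Functions of $(x,t)$ are transformed in $x$ only. The wave speeds and the terminal times are
\begin{equation}\label{times}
c_p:=\sqrt{(\lambda+2\mu)/\rho},\qquad c_s:=\sqrt{\mu/\rho},\qquad
T_\alpha:=T_0+\frac{R+R_0}{c_\alpha},\quad\alpha=p,s.
\end{equation}
Our assumptions imply $\lambda+\mu>0$, so $c_p>c_s$ and $T_p<T_s$. For $\xi\neq0$ set
\[
P_p(\xi):=\xi\xi^\top/|\xi|^2,\qquad P_s(\xi):=\mathbf I-P_p(\xi),
\]
and define $\Pi_\alpha$ by $\widehat{\Pi_\alpha v}=P_\alpha\hat v$. By Plancherel's theorem, $\Pi_p$ and $\Pi_s$ are the orthogonal projections of $L^2(\R^3)^3$ onto the curl-free and the divergence-free fields, respectively. They commute with derivatives. The Helmholtz decomposition
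\[
f=\Pi_pf+\Pi_sf=\nabla f_p+\nabla\times f_s,\qquad\nabla\cdot f_s=0,
\]
has exactly one pair of square integrable potentials, given by
\begin{equation}\label{pot}
\hat f_p=-i|\xi|^{-2}\,\xi\cdot P_p\hat f,\qquad
\hat f_s=i|\xi|^{-2}\,\xi\times P_s\hat f.
\end{equation}
(These belong to $L^2$ because $\hat f\in L^2\cap L^\infty$ and $|\xi|^{-2}$ is locally integrable.) In \cite{BHKY} the potentials are taken to have compact support, in which case they agree with \eqref{pot}. That is possible only if $\int f\,dx=0$, and we do not assume it.

The P- and S-waves are $U_\alpha:=\Pi_\alpha U$. The symbol of $-\Lame$ is $\rho|\xi|^2(c_p^2P_p+c_s^2P_s)$, so \eqref{lame} amounts to the ordinary differential equations $\rho(\partial_{tt}+c_\alpha^2|\xi|^2)\hat U_\alpha=gP_\alpha\hat f$ with zero initial values. Thus $U=U_p+U_s$, where
\begin{equation}\label{sol}
\rho\,\hat U_\alpha(\xi,t)=\int_0^t\frac{\sin\big(c_\alpha|\xi|(t-\tau)\big)}{c_\alpha|\xi|}\,g(\tau)\,d\tau\;P_\alpha(\xi)\hat f(\xi).
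\end{equation}
By dominated convergence, $U_\alpha\in\mathcal C([0,\infty);H^1(\R^3))^3\cap\mathcal C^1([0,\infty);L^2(\R^3))^3$. In particular, the traces of $U$, $U_p$ and $U_s$ on $\partial B_R$ are defined and continuous in $t$.

\begin{lemma}\label{lem:ext}
Let $T>0$ and let $W$ be one of the fields $U$, $U_p$, $U_s$. If $W=0$ on $\partial B_R\times(0,T)$, then $W(\cdot,t)$ and $\partial_tW(\cdot,t)$ vanish in $\Omega:=\{x:|x|>R\}$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Write $W=\Pi U$, where $\Pi$ is the identity, $\Pi_p$ or $\Pi_s$. As is customary for weak solutions (cf.\ \cite[Chapter IV]{Lad}), we integrate once in time. With $Z(\cdot,t):=\int_0^tW(\cdot,\tau)\,d\tau$ and $G(t):=\int_0^tg(\tau)\,d\tau$, equation \eqref{lame} gives
\begin{equation}\label{int}
\rho\,\partial_tW-\Lame Z=G(t)\,\Pi f\quad\mbox{in }H^{-1}(\R^3)^3.
\end{equation}
Fix $t\in(0,T)$ and put $v:=\mathbf 1_\Omega W(\cdot,t)$. Since $W(\cdot,t)$ has zero trace on $\partial B_R$, we have $v\in H^1(\R^3)^3$ and $\nabla v=\mathbf 1_\Omega\nabla W(\cdot,t)$. So $v$ is curl-free if $W$ is, and divergence-free if $W$ is. In all three cases $\Pi v=v$, and therefore
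\[
(\Pi f,v)_{L^2}=(f,\Pi v)_{L^2}=(f,v)_{L^2}=0,
\]
because $f=0$ in $\Omega$. Testing \eqref{int} with $v$ and using $W=\partial_tZ$, we get
\[
\frac{d}{dt}\int_\Omega\Big(\rho|W|^2+\mu|\nabla Z|^2+(\lambda+\mu)|\nabla\cdot Z|^2\Big)\,dx=0.
\]
The integral is zero at $t=0$ and its three terms are nonnegative. Hence $W=0$ in $\Omega$ for $t\in[0,T]$. The same follows for $\partial_tW$, which is continuous in $t$ with values in $L^2$.
\end{proof}

\section{Unique determination of the spatial function}\label{sec:spatial}

We can now prove \cite[Theorem 3.1]{BHKY}.

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $g$ be known.
\begin{description}
\item[(i)] The function $f$ is uniquely determined by $U$ on $\partial B_R\times(0,T_s)$.
\item[(ii)] For $\alpha=p,s$, the potential $f_\alpha$ is uniquely determined by $U_\alpha$ on $\partial B_R\times(0,T_\alpha)$.
\end{description}
\end{theorem}

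\begin{proof}
Fix $\alpha\in\{p,s\}$. Let $(W,T)=(U,T_s)$ in case (i) and $(W,T)=(U_\alpha,T_\alpha)$ in case (ii). In both cases $\Pi_\alpha W=U_\alpha$ and $T\geq T_\alpha$. By linearity we may suppose that $W=0$ on $\partial B_R\times(0,T)$. It suffices to prove $P_\alpha\hat f=0$: this gives (ii) by \eqref{pot}, and it gives (i) because there both values of $\alpha$ are allowed.

By Lemma \ref{lem:ext}, $W(\cdot,T)$ and $\partial_tW(\cdot,T)$ vanish outside $B_R$, so their Fourier transforms are continuous. Hence \eqref{sol}, with $\hat U_\alpha=P_\alpha\hat W$, and its time derivative hold at $t=T$ for every $\xi\neq0$. Fix a unit vector $d$, write $c:=c_\alpha$ and $P:=P_\alpha(d)$, and take $\xi=kd$ with $k\in\R\setminus\{0\}$. On this line
\[
P_\alpha(kd)=P,\qquad(\partial_t+ick)\,\frac{\sin\big(c|k|(t-\tau)\big)}{c|k|}=e^{ick(t-\tau)}.
\]
We apply $\partial_t+ick$ to \eqref{sol} at $t=T$. With $q:=\rho P\big(\partial_tW+c\,(d\cdot\nabla)W\big)(\cdot,T)\in L^2(B_R)^3$, the result is
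\begin{equation}\label{key}
\int_{B_R}e^{-ik\,x\cdot d}\,q(x)\,dx
=\int_0^T\!\!\int_{B_{R_0}}e^{-ik\,[x\cdot d-c(T-\tau)]}\,g(\tau)\,Pf(x)\,dx\,d\tau.
\end{equation}
By continuity this holds for all $k\in\R$.

Each side of \eqref{key} is the Fourier transform of a finite vector-valued measure on $\R$. On the left it is the image of $q\,dx$ under $x\mapsto x\cdot d$, which is carried by $(-R,R)$. On the right it is the image of $g\,Pf\,dx\,d\tau$ under $(x,\tau)\mapsto x\cdot d-c(T-\tau)$. This one is carried by $(-\infty,-R)$, since for $|x|<R_0$ and $\tau\leq T_0$,
\[
x\cdot d-c(T-\tau)<R_0-c(T_\alpha-T_0)=-R.
\]
The two measures have the same Fourier transform, so they are equal. They are carried by disjoint sets, so they are zero. The right-hand side of \eqref{key} therefore vanishes, that is,
\[
e^{ickT}\,\hat g(ck)\,P\hat f(kd)=0\qquad\mbox{for all }k\in\R.
\]
The entire function $\hat g\not\equiv0$ has isolated zeros and $\hat f$ is continuous, so $P\hat f(kd)=0$ for all $k$. As $d$ was arbitrary, $P_\alpha\hat f=0$.
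\end{proof}

\begin{remark}
The dimension entered only through the potentials \eqref{pot}. In $\R^n$, $n\geq2$, read ``curl-free'' as $\partial_iv_j=\partial_jv_i$ for all $i,j$. Then the same proof gives Theorem \ref{main}, with $\Pi_\alpha f$ in place of $f_\alpha$. In particular, the finite times \eqref{times} suffice in the plane, where Huygens' principle fails and the arguments of \cite{BHKY} require data for all $t>0$.
\end{remark}

\section{The optimal terminal time}\label{sec:time}

It is stated in \cite[Remark 3.4]{BHKY} that the times $T_\alpha$ are optimal. In fact they can be lowered, and \eqref{key} gives the exact threshold. For this we use Titchmarsh's convolution theorem (\cite{Tit}; see also \cite[Theorem 4.3.3]{Hor}): if $u,v\in L^1(\R)$ are nonzero and compactly supported, then $u*v\neq0$ and
\begin{equation}\label{tit}
\min\supp(u*v)=\min\supp u+\min\supp v.
\end{equation}
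The threshold corresponds to the half-diameter time that is familiar for the scalar initial value problem; see Finch, Patch \& Rakesh \cite{FPR}.

\begin{theorem}\label{sharp}
Assume \eqref{hyp}, let $g$ be known, and put $t_0:=\min\supp g$. Let $T>0$.
\begin{description}
\item[(i)] $U$ on $\partial B_R\times(0,T)$ determines $f$ if and only if $T\geq t_0+R/c_s$.
\item[(ii)] For $\alpha=p,s$, $U_\alpha$ on $\partial B_R\times(0,T)$ determines $f_\alpha$ if and only if $T\geq t_0+R/c_\alpha$.
\end{description}
\end{theorem}

\begin{proof}
Let $T\geq t_0+R/c_\alpha$ and suppose that $W=U$ or $W=U_\alpha$ vanishes on $\partial B_R\times(0,T)$. As before, sufficiency in both assertions follows once we show $P_\alpha\hat f=0$. The derivation of \eqref{key} used no lower bound on $T$. Its right-hand side is the Fourier transform of $\kappa*h_d$, where
\[
h_d(\sigma):=\int_{x\cdot d=\sigma}Pf(x)\,dS(x),\qquad
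\kappa(\sigma):=c^{-1}g(T+\sigma/c)\,\mathbf 1_{[-cT,0]}(\sigma).
\]
Both functions are integrable and compactly supported. Since $T>t_0$, we have $\kappa\neq0$ and $\min\supp\kappa=-c(T-t_0)\leq-R$. By \eqref{key}, $\kappa*h_d$ is supported in $[-R,R]$. Applying \eqref{tit} to each nonzero component of $h_d$, we find that $h_d=0$ on $(-\infty,0)$. The same holds for $h_{-d}(\sigma)=h_d(-\sigma)$. Hence $h_d=0$, and $P\hat f(kd)=\hat h_d(k)=0$ for all $k$ and $d$.

Conversely, let $T<t_0+R/c_\alpha$. Choose $\varepsilon\in(0,R_0)$ with $\varepsilon+c_\alpha(T-t_0)<R$, and a real nonzero $\varphi\in\mathcal C_0^\infty(B_\varepsilon)$. Take $f=\nabla\varphi$ if $\alpha=p$, and $f=(\partial_2\varphi,-\partial_1\varphi,0)^\top$ if $\alpha=s$. Then $f=\Pi_\alpha f\neq0$, and $U=U_\alpha$ solves $\partial_{tt}U-c_\alpha^2\Delta U=fg/\rho$. This field is zero for $t\leq t_0$. For $t>t_0$ it is supported in $|x|\leq\varepsilon+c_\alpha(t-t_0)$, by the finite speed of propagation for the wave equation. So it vanishes on $\partial B_R\times(0,T)$. This proves necessity in (ii), and the case $\alpha=s$ proves necessity in (i).
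\end{proof}

\begin{thebibliography}{99}

\bibitem{BHKY} G. Bao, G. Hu, Y. Kian and T. Yin, Inverse source problems in elastodynamics, Inverse Problems, 34 (2018), 045009. Statements are numbered as in arXiv:1708.04684.

\bibitem{BROP} I. Brevis, \'A. Rodr\'iguez-Rozas, J. H. Ortega and D. Pardo, Source time reversal (STR) method for linear elasticity, Comput. Math. Appl., 77 (2019), 1358--1375.

\bibitem{DK} N. Do and L. Kunyansky, Theoretically exact photoacoustic reconstruction from spatially and temporally reduced data, arXiv:1806.08412.

\bibitem{EHK} M. Eller, P. Hoskins and L. Kunyansky, Microlocally accurate solution of the inverse source problem of thermoacoustic tomography, arXiv:2004.07364.

\bibitem{FPR} D. Finch, S. K. Patch and Rakesh, Determining a function from its mean values over a family of spheres, SIAM J. Math. Anal., 35 (2004), 1213--1240.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, Berlin, 1990.

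\bibitem{HK} G. Hu and Y. Kian, Uniqueness and stability for the recovery of a time-dependent source in elastodynamics, arXiv:1810.09662.

\bibitem{HKZ} G. Hu, Y. Kian and Y. Zhao, Uniqueness to some inverse source problems for the wave equation in unbounded domains, Acta Math. Appl. Sin. Engl. Ser., 36 (2020), 134--150. Statements are numbered as in arXiv:1907.02619.

\bibitem{HLLZ} G. Hu, P. Li, X. Liu and Y. Zhao, Inverse source problems in electrodynamics, Inverse Probl. Imaging, 12 (2018), 1411--1428.

\bibitem{Lad} O. A. Ladyzhenskaya, The Boundary Value Problems of Mathematical Physics, Springer, New York, 1985.

\bibitem{LP} P. D. Lax and R. S. Phillips, Scattering Theory, Academic Press, New York, 1967.

\bibitem{MORR} P. Mar\'echal, J. H. Ortega, J. Ram\'irez-Ganga and V. Ramos, Source time reversal method in elasticity with regularization by mollifiers, arXiv:2612.11581.

\bibitem{Tit} E. C. Titchmarsh, The zeros of certain integral functions, Proc. London Math. Soc. (2), 25 (1926), 283--302.

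\end{thebibliography}

\end{document}
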